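\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{\bf Compactified Jacobians of space curves via wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\oO}{\mathcal{O}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\oJ}{\overline{J}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KV}{K_0(\mathrm{Var})}
\newcommand{\etop}{\chi_{\mathrm{top}}}
\DeclareMathOperator{\Hom}{Hom}
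\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\begin{abstract}
A reducible curve has many fine compactified Jacobians, which depend on a
polarization. For planar singularities they are known to have the same
rational cohomology, by a support theorem for a versal deformation of the
curve. This tool is not available for other singularities. We show that all
fine compactified Jacobians of a reduced curve of embedding dimension at most
three are piecewise isomorphic, and we recover their common Euler
characteristic from stable pairs on the curve. The Hodge-Deligne polynomial is
still independent of the polarization if we also allow arbitrary singularities
with at most three branches. Neither bound can be raised.
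\end{abstract}

\section{Introduction}
This paper concerns the dependence of the compactified Jacobian of a reduced
curve on the stability condition which defines it. Much is known for curves
with planar singularities. Our aim is to find how far independence of the
stability condition extends beyond that case. At the level of the Grothendieck
ring of varieties, we show that it extends to all space curves and that it
fails in embedding dimension four.

\subsection{Fine compactified Jacobians}
Let $C$ be a connected reduced projective curve over $\CC$, with irreducible
components $C_i$, $i\in I$, and put $n=|I|$. For $B\subset I$ we write
$C_B=\bigcup_{i\in B}C_i$, and $q(B)=\sum_{i\in B}q_i$ for $q\in\RR^I$. A
\textit{polarization} is a vector $q\in \RR^I$ with $q(I)\in\ZZ$. It is
\textit{general} if $q(B)\notin \ZZ$ for $\emptyset\neq B\subsetneq I$. A
general polarization defines the \textit{fine compactified Jacobian}
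$$\oJ_q(C)=\left\{\begin{array}{l}
\mbox{rank one torsion free sheaves $F$ on $C$ with $\chi(F)=q(I)$}\\
\mbox{and $\chi(F^B)<q(B)$ for all $\emptyset\neq B\subsetneq I$}
\end{array}\right\},$$
where $F^B$ is the largest subsheaf of $F$ supported on $C_B$. It is a
projective scheme and carries a universal sheaf~\cite{Est},~\cite{MRV}.

These schemes need not be isomorphic for different $q$, even for nodal
curves~\cite{MRV}. In the nodal case, however, they are built from the same
strata, by the work of Oda and Seshadri~\cite{OS}. For planar singularities,
Melo, Rapagnetta and Viviani~\cite{MRV} showed that they have the same
dimension and the same number of irreducible components. The support theorem
of Migliorini, Shende and Viviani~\cite{MSV} implies that they have the same
rational cohomology.

The last result rests on the smoothness of the relative compactified Jacobian
over a versal deformation of $C$. For non-planar singularities the geometry is
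very different. Already for an integral curve the compactified Jacobian is
reducible~\cite{Rego},~\cite{KK}, and it contains sheaves which are not limits
of line bundles. As far as we know, the following question has remained open.

\begin{ques}\label{ques}
For which non-planar singularities are the dimension, the Euler characteristic
or the motivic class of $\oJ_q(C)$ independent of $q$?
\end{ques}

\subsection{Stable pairs on a curve}
There is a related invariant which involves no polarization. Let $P_m(C)$ be
the moduli space of pairs $(F,s)$, where $F$ is rank one torsion free with
$\chi(F)=m$ and $s\colon\oO_C\to F$ has finite cokernel. Put
$$Z_C(t)=\sum_m \etop(P_m(C))\,t^m .$$
The \textit{connected series} $Z^{\circ}$ is defined recursively by
\begin{align}\label{conn}
Z_{C_A}(t)=\sum_{\{A_1,\dots,A_k\}}\ \prod_{j=1}^k Z^{\circ}_{C_{A_j}}(t),
\qquad \emptyset\neq A\subset I,
\end{align}
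where the sum runs over the partitions of the set $A$.

For integral Gorenstein curves, Pandharipande and Thomas~\cite{PT} related
$Z_C(t)$ to the compactified Jacobian. For planar singularities there are
cohomological refinements~\cite{MY},~\cite{MS}, extended to reducible curves
in~\cite{MSV}. On Calabi-Yau 3-folds, stable pairs are compared with
one-dimensional sheaves by Toda~\cite{Toda1} and Bridgeland~\cite{Br}, and the
dependence on stability of the vanishing cycle counts of such sheaves is
studied by Maulik and Toda~\cite{MT}. Below we do not assume that $C$ is
Gorenstein, or that it lies on a Calabi-Yau 3-fold.

\subsection{Main theorem}
We call $C$ a \textit{space curve} if its embedding dimension is at most three
at every point. For instance, every reduced curve on a smooth 3-fold is a
space curve. Let $\KV$ be the Grothendieck ring of complex varieties and $\LL$
the class of the affine line. Our answer to Question~\ref{ques} is as follows.

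\begin{thm}\label{main}
Let $q$ and $q'$ be general polarizations on $C$, possibly with
$q(I)\neq q'(I)$.

(i) If $C$ is a space curve, then $\oJ_q(C)$ and $\oJ_{q'}(C)$ are piecewise
isomorphic. In particular $[\oJ_q(C)]=[\oJ_{q'}(C)]$ in $\KV$.

(ii) Suppose that each point of $C$ has embedding dimension at most three or
has at most three branches. Then
$$(\LL-1)^{n-1}[\oJ_q(C)]=(\LL-1)^{n-1}[\oJ_{q'}(C)].$$
Hence the two schemes have the same Hodge-Deligne polynomial, dimension and
Euler characteristic.

(iii) The union of four concurrent lines spanning $\PP^4$ has a fine
compactified Jacobian of dimension $0$ and Euler characteristic $1$, and
another of dimension $1$ and Euler characteristic $2$.
\end{thm}

The curve in (iii) has one singular point, with four branches and embedding
dimension four, so neither bound in (ii) can be raised. Example~\ref{gor}
gives a Gorenstein counterexample of embedding dimension four. A formula for
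the common class in (ii) is given in Corollary~\ref{volume}. For space curves
the common Euler characteristic can also be read off from stable pairs.

\begin{thm}\label{main2}\emph{\textbf{[Theorem~\ref{pairs}]}}
For a space curve $C$ and any general $q$,
$$Z^{\circ}_C(t)-\etop(\oJ_q(C))\,\frac{t}{(1-t)^2}\ \in\ \ZZ[t,t^{-1}].$$
\end{thm}

Theorem~\ref{main} also has a consequence for 3-folds with arbitrary canonical
bundle.

\begin{cor}\label{threefold}
Let $X$ be a smooth projective 3-fold and $\beta\in H_2(X,\ZZ)$. For an ample
divisor $H$ and an integer $m$ prime to $H\cdot\beta$, consider the moduli
space of $H$-stable one-dimensional sheaves $F$ with $\chi(F)=m$ whose cycle is
reduced of class $\beta$. Its Euler characteristic depends neither on $H$ nor
on $m$.
\end{cor}

Two points are left open. We do not prove that the individual Betti numbers of
$\oJ_q(C)$ are independent of $q$ for space curves. Nor do we claim that
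independence fails for every singularity outside the class in (ii).

\subsection{Idea of the proof of Theorem~\ref{main}}
We keep the curve fixed and move the polarization. When $q$ crosses a wall,
the non-split extensions
$$0\to F_1\to F\to F_2\to 0$$
of stable sheaves on two complementary subcurves are replaced by the
extensions in the opposite order. This is the kind of modification studied by
Thaddeus~\cite{Th}, and it is the two-term case of Joyce's wall-crossing
formula~\cite{Joy}. The difficulty is that the dimensions of
$\Ext^1(F_1,F_2)$ and $\Ext^1(F_2,F_1)$ jump as the sheaves move. We compare
them in two ways.

\begin{itemize}
\item On a Calabi-Yau 3-fold, Serre duality makes the \textit{difference} of
the two dimensions numerical. This is the basis of Toda's wall-crossing
formulas for Euler characteristics~\cite{Toda1},~\cite{Toda2}. As in the work
of Stoppa and Thomas~\cite{ST} on zero-dimensional modifications, the
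Calabi-Yau condition is unnecessary when the extension groups are local. Here
they are concentrated at the points where the two subcurves meet, and we prove
that they have equal dimension at every point of embedding dimension at most
three.
\item In higher embedding dimension they can differ. They are interchanged,
however, by dualizing the stalks of $F_1$ and $F_2$ at a single point. If each
subcurve has at most two branches there, this operation preserves stability
after a twist.
\end{itemize}

For Theorem~\ref{main2} we treat the section $s$ as one more component of the
curve. The resulting product formula has the shape of those
in~\cite{Toda1},~\cite{Toda2}. Like Anderson and Joyce~\cite{AJ}, we work in an
abelian category of pairs rather than in a derived category.

\subsection{Content of the paper}
Section~\ref{sec:stab} sets up a common notion of stability for sheaves and
pairs and describes a single wall. Section~\ref{sec:main} proves
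Theorem~\ref{main}~(i). Section~\ref{sec:local} develops a local model and
proves~(ii). Stable pairs are treated in Section~\ref{sec:pairs}, and the
counterexamples in Section~\ref{sec:ex}. Two foundational lemmas are postponed
to Section~\ref{sec:tech}.

\subsection{Notation and convention}
We work over $\CC$. Two schemes or algebraic spaces of finite type are
\textit{piecewise isomorphic} if they have finite decompositions into locally
closed subvarieties which are isomorphic in pairs. This is the case if some
morphism between them is bijective on $\CC$-points. For a constructible
function $\phi\colon Y\to\KV$ we write $\int_Y\phi=\sum_a a\,[\phi^{-1}(a)]$.
We put $\ext^1=\dim\Ext^1$. A sheaf on $C$ is called \textit{pure} if it has no
non-zero subsheaf of finite length; the zero sheaf is allowed.

\section{Stability conditions on sheaves and pairs}\label{sec:stab}
In this section the singularities of $C$ are arbitrary.

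\subsection{Stable objects}
Let $\aA$ be the abelian category of triples $E=(V,F,s)$, where $V$ is a finite
dimensional vector space, $F$ is a coherent sheaf on $C$ and
$s\colon V\otimes\oO_C\to F$. We identify a sheaf $F$ with $(0,F,0)$ and put
$\chi(E)=\chi(F)$.

\begin{defi}
Let $A\subset I\sqcup\{\ast\}$. An object $(V,F,s)$ is of \textit{type} $A$ if
the following hold.
\begin{itemize}
\item $F$ is pure, of generic rank one on $C_i$ for $i\in A\cap I$, and of
generic rank zero on the other components.
\item $\dim V=1$ if $\ast\in A$, and $V=0$ otherwise.
\end{itemize}
\end{defi}

Every subobject $E'$ of an object $E$ of type $A$ has a type $B\subset A$. We
call $E'$ \textit{saturated} if the sheaf underlying $E/E'$ is pure; then
$E/E'$ has type $A\setminus B$. There is at most one saturated subobject of
type $B$. Its sheaf is $F^{B\cap I}$, and it contains every subobject of type
$B$.

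Polarizations and general polarizations on $A$ are vectors $q\in\RR^A$,
defined as in the Introduction. For an object $E'$ of type $B\subset A$ we set
$$\theta_q(E')=\chi(E')-q(B).$$

\begin{defi}
An object $E$ of type $A$ is \textit{$q$-stable} (resp.\
\textit{$q$-semistable}) if $\theta_q(E)=0$ and $\theta_q(E')<0$ (resp.\
$\le 0$) for every subobject $0\neq E'\subsetneq E$.
\end{defi}

It suffices to test saturated subobjects, since saturating a subobject which is
not saturated increases $\theta_q$ strictly. The endomorphisms of a stable
object are scalars. Indeed, the kernel of a non-zero endomorphism is saturated,
so the image has $\theta_q\ge0$ and must be the whole object. Then the kernel
has empty type, so the endomorphism is invertible. The next lemma is proved in
Section~\ref{sec:tech}.

\begin{lem}\label{moduli}
For any polarization $q$ on $A$, stability is an open condition in flat
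families. If $q$ is general, the $q$-stable objects of type $A$ have a moduli
space $M_q$, which is an algebraic space of finite type with a universal
family.
\end{lem}

For $A\subset I$ we have $M_q=\oJ_q(C_A)$, which is empty if $C_A$ is
disconnected.

\subsection{Crossing a wall}
Let $q_0$ be a polarization on $A$. Suppose that $q_0(B)\in \ZZ$ for exactly
two proper non-empty subsets $B$, say $B_1$ and $B_2=A\setminus B_1$. The
restriction of $q_0$ to $B_j$ is then a general polarization. Denote its moduli
space by $M_j$. Let $q_{\pm}$ be polarizations sufficiently close to $q_0$ with
$$q_{\pm}(A)=q_0(A),\qquad q_-(B_1)<q_0(B_1)<q_+(B_1).$$

\begin{prop}\label{wall}
We have
\begin{align}\label{wcf}
[M_{q_+}]-[M_{q_-}]=\int_{(E_1,E_2)\in M_1\times M_2}
\bigl([\PP\Ext^1_{\aA}(E_2,E_1)]-[\PP\Ext^1_{\aA}(E_1,E_2)]\bigr).
\end{align}
If $\ext^1(E_2,E_1)=\ext^1(E_1,E_2)$ for all $(E_1,E_2)$, then $M_{q_+}$ and
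$M_{q_-}$ are piecewise isomorphic.
\end{prop}

\begin{proof}
Since $\chi$ takes integer values, a $q_0$-stable object is $q_{\pm}$-stable
and a $q_{\pm}$-stable object is $q_0$-semistable. So the $q_0$-stable objects
form a common open subspace $U$ of $M_{q_+}$ and $M_{q_-}$.

Let $E\in M_{q_+}\setminus U$. It has a proper non-zero saturated subobject
$E_1$ with $\theta_{q_0}(E_1)=0$. The type of $E_1$ is $B_1$ or $B_2$, and
$\theta_{q_+}(E_1)<0$ forces it to be $B_1$. In particular $E_1$ is unique.
Both $E_1$ and $E_2=E/E_1$ are semistable for the restrictions of $q_0$. As
these are general, both are stable. The extension
\begin{align}\label{extension}
0\to E_1\to E\to E_2\to 0
\end{align}
does not split, because $\theta_{q_+}(E_2)>0$.

Conversely, take a non-split extension~(\ref{extension}) with $E_j\in M_j$, and
a subobject $0\neq E'\subsetneq E$ with image $E''\subset E_2$. Then
$$\theta_{q_0}(E')=\theta_{q_0}(E'\cap E_1)+\theta_{q_0}(E'')\le 0 .$$
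Equality holds only if $E'=E_1$ or $E'$ maps isomorphically onto $E_2$, and the
second case is excluded. Since $\theta_{q_+}(E_1)<0$, the object $E$ is
$q_+$-stable, and $E\notin U$.

The automorphisms of $E_1$ and $E_2$ are scalars. Hence the points of
$M_{q_+}\setminus U$ correspond bijectively to the triples
$(E_1,E_2,\xi)$ with $\xi\in\PP\Ext^1(E_2,E_1)$. The same holds for
$M_{q_-}\setminus U$ with the indices exchanged. Both assertions now follow
from Lemma~\ref{family} below.
\end{proof}

The following lemma is also proved in Section~\ref{sec:tech}.

\begin{lem}\label{family}
There is a finite decomposition of $M_1\times M_2$ into varieties $S$ with the
following property. The numbers $a=\ext^1(E_2,E_1)$ and $b=\ext^1(E_1,E_2)$ are
constant on $S$, and over $S$ the above bijections are given by morphisms
$S\times\PP^{a-1}\to M_{q_+}$ and $S\times\PP^{b-1}\to M_{q_-}$.
\end{lem}

\section{Proof of the Main Theorem for space curves}\label{sec:main}

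\subsection{Local extension groups}
Let $\oO_p$ be the complete local ring of $C$ at $p$. Its total ring of
fractions is $K=\prod_b\CC(\!(t_b)\!)$, where $b$ runs over the branches at
$p$. For a set $\gamma$ of branches put
$$K_{\gamma}=\prod_{b\in\gamma}\CC(\!(t_b)\!),\qquad
\tO_{\gamma}=\prod_{b\in\gamma}\CC[\![t_b]\!].$$
A \textit{lattice on $\gamma$} is a finitely generated $\oO_p$-submodule of
$K_{\gamma}$ which spans $K_{\gamma}$ over $K$. The completed stalk $F_p$ of a
sheaf $F$ of type $A\subset I$ is isomorphic to a lattice on the branches of
$C_A$.

Let $F$ and $G$ be sheaves of disjoint types. Then $\mathcal{H}om(F,G)=0$ and
$\mathcal{E}xt^1(F,G)$ has finite support, so
\begin{align}\label{locglob}
\Ext^1_C(F,G)\cong\bigoplus_p\Ext^1_{\oO_p}(F_p,G_p).
\end{align}
Let $M$ and $N$ be lattices on disjoint sets of branches. Since $K$ is a
product of fields, $\Hom(M,KN)$ and $\Ext^1(M,KN)$ both vanish. Therefore
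\begin{align}\label{exthom}
\Ext^1_{\oO_p}(M,N)\cong\Hom_{\oO_p}(M,KN/N).
\end{align}

\begin{lem}\label{sym}
If the embedding dimension of $\oO_p$ is at most three, then
$\ext^1(M,N)=\ext^1(N,M)$.
\end{lem}

\begin{proof}
Choose generators $x,y,z$ of the maximal ideal such that $x$ is not a zero
divisor. Put $R=\CC[\![x]\!]$ and $Q=\CC(\!(x)\!)$. Then $\oO_p$ is a finite
$R$-algebra generated by $y$ and $z$, we have $K=\oO_p\otimes_RQ$, and $M$, $N$
are free $R$-modules of finite rank. On
$$H=\Hom_R(M,N),\qquad H_Q=H\otimes_RQ,$$
consider the commuting operators
$$\alpha(\phi)=y\phi-\phi y,\qquad \beta(\phi)=z\phi-\phi z .$$
By~(\ref{exthom}), $\Ext^1(M,N)$ is the common kernel of $\alpha$ and $\beta$
on $H_Q/H$.

The algebra $K$ is a product of finite separable extensions of $Q$. So $\alpha$
and $\beta$ are simultaneously diagonalizable on $H_Q$ over an algebraic closure
of $Q$. Their common kernel on $H_Q$ is $\Hom_K(KM,KN)=0$, so $(0,0)$ is not a
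joint eigenvalue. After replacing $y$ by $y+cz$ for a general $c\in\CC$, we may
assume that $\alpha$ is bijective on $H_Q$.

The snake lemma now identifies the kernel of $\alpha$ on $H_Q/H$ with the
finite dimensional space $H/\alpha H$, compatibly with $\beta$. The kernel and
the cokernel of $\beta$ on this space have the same dimension. Hence
\begin{align}\label{coker}
\ext^1(M,N)=\dim H/(\alpha H+\beta H).
\end{align}

Let $H'=\Hom_R(N,M)$, with the corresponding operators $\alpha'$, $\beta'$. The
pairing $(\phi,\psi)\mapsto\Res\tr(\phi\psi)\,dx$ identifies $H'_Q/H'$ with the
space of continuous $\CC$-linear functionals on $H$. Under this identification
$\alpha'$ and $\beta'$ are the negatives of the transposes of $\alpha$ and
$\beta$. So their common kernel $\Ext^1(N,M)$ is dual to
$H/(\alpha H+\beta H)$. Comparing with~(\ref{coker}) gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{main} (i)}\label{subsec:proof}
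Choose a smooth point $o_i$ of $C$ on each $C_i$. Tensoring with $\oO_C(o_i)$
identifies $\oJ_q(C)$ with the fine compactified Jacobian for which $q_i$ is
increased by one. So we may assume $q(I)=q'(I)$.

In the affine space of polarizations with this total, the hyperplanes
$q(B)=k$, for $\emptyset\neq B\subsetneq I$ and $k\in\ZZ$, form a locally
finite arrangement. Each hyperplane determines $B$ up to complement, and the
moduli space is constant on chambers. A generic path from $q$ to $q'$ crosses
finitely many hyperplanes, one at a time. Thus it suffices to compare $q_+$ and
$q_-$ in the situation of Proposition~\ref{wall}, with $A=I$.

In that situation $E_1$ and $E_2$ are sheaves of disjoint types. By
(\ref{locglob}) and Lemma~\ref{sym} we have $\ext^1(E_2,E_1)=\ext^1(E_1,E_2)$,
and Proposition~\ref{wall} gives a piecewise isomorphism. \qed

\begin{proof}[Proof of Corollary~\ref{threefold}]
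Consider the constructible map from the moduli space to the set of reduced
cycles in the Chow variety of class $\beta$. A pure sheaf whose cycle is a
reduced curve $C$ is a rank one torsion free $\oO_C$-module. For such sheaves
$H$-stability is $q$-stability with $q_i=m(H\cdot C_i)/(H\cdot\beta)$, and this
$q$ is general by coprimality. So the fiber over $C$ has the Euler
characteristic of $\oJ_q(C)$, and it is empty if $C$ is disconnected. By
Theorem~\ref{main}~(i) this number is independent of $H$ and $m$. Now integrate
over the Chow variety.
\end{proof}

\section{Singularities with at most three branches}\label{sec:local}

\subsection{A local model}
For a lattice $\Lambda$ on $\gamma$, put
$$\ind\Lambda=\dim\Lambda/(\Lambda\cap\tO_{\gamma})
-\dim\tO_{\gamma}/(\Lambda\cap\tO_{\gamma}),$$
and for $\delta\subset\gamma$ put $\Lambda^{\delta}=\Lambda\cap K_{\delta}$.
We call $\Lambda$ \textit{normalized} if $\tO_{\gamma}\Lambda=\tO_{\gamma}$.
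Every lattice becomes normalized after multiplication by a unique monomial
$(t_b^{a_b})_{b\in\gamma}$. If $\mathfrak{c}$ is the conductor of $\oO_p$, a
normalized lattice contains $\mathfrak{c}\Lambda=\mathfrak{c}\tO_{\gamma}$. So
the normalized lattices form a locally closed subset of the union of the
Grassmannians of $\tO_{\gamma}/\mathfrak{c}\tO_{\gamma}$.

For $\emptyset\neq A\subset I$, let $X_A$ be the variety of collections
$\Lambda=(\Lambda_p)$, where $p$ runs over the singular points of $C$ and
$\Lambda_p$ is a normalized lattice on the branches of $C_A$ at $p$. For
$B\subset A$ put
$$f_{\Lambda}(B)=\sum_p\ind\Lambda_p^B,$$
where the superscript stands for the branches of $C_B$ at $p$. Given a general
polarization $q$ on $A$, let $N_q(\Lambda)$ be the number of $d\in\ZZ^A$ such
that
\begin{align}\label{dcond}
d(A)+f_{\Lambda}(A)=q(A),\qquad
d(B)+f_{\Lambda}(B)<q(B)\quad(\emptyset\neq B\subsetneq A).
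\end{align}
This is a finite constructible function on $X_A$. Let
$\nu\colon\widetilde{C}_A\to C_A$ be the normalization.

\begin{lem}\label{model}
There is a Zariski locally trivial $\mathbb{G}_m^{|A|-1}$-torsor over
$\oJ_q(C_A)$ which is piecewise isomorphic to
$$\Pic^0(\widetilde{C}_A)\times
\{(\Lambda,d)\in X_A\times\ZZ^A:\mbox{\emph{(\ref{dcond})} holds}\},$$
in such a way that corresponding points satisfy $F_p\cong\Lambda_p$ for all
$p$. In particular,
\begin{align}\label{count}
(\LL-1)^{|A|-1}[\oJ_q(C_A)]=[\Pic^0(\widetilde{C}_A)]\int_{X_A}N_q .
\end{align}
\end{lem}

\begin{proof}
The torsor parametrizes stable sheaves $F$ together with trivializations of the
fibers $F|_{o_i}$, $i\in A$, up to isomorphism. It is the complement of the
coordinate hyperplanes in the projective bundle with fibers
$\PP(\bigoplus_iF|_{o_i})$.

For such an $F$, let $L$ be $\nu^{\ast}F$ modulo torsion. It is a line bundle
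trivialized at the points $o_i$, and as such it has no automorphisms. The sheaf
$F$ is a subsheaf of $\nu_{\ast}L$ which generates $L$. Trivialize $L$ along
the finite subscheme of $\widetilde{C}_A$ defined by the conductor of $C$. Then
these subsheaves correspond bijectively to the points $\Lambda\in X_A$. With
$d_i=\chi(L|_{\widetilde{C}_i})$ we have
$$\chi(F^B)=d(B)+f_{\Lambda}(B),$$
so $F$ is $q$-stable exactly when~(\ref{dcond}) holds.

Only finitely many $d$ occur. For each of them, decompose the corresponding
component of $\Pic(\widetilde{C}_A)$ into strata over which the Poincar\'e
bundle is trivial along the above finite subscheme. Over each stratum the
construction gives a flat family of sheaves. We obtain a morphism to the torsor
which is bijective on points.
\end{proof}

\subsection{Local duality}
For a lattice $\Lambda$ on $\gamma$, let $\Lambda^{\vee}$ be its orthogonal
complement for the pairing
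$$K_{\gamma}\times K_{\gamma}\to\CC,\qquad
(u,v)\mapsto\sum_{b\in\gamma}\Res u_bv_b\,dt_b .$$
It is again a lattice, with $\Lambda^{\vee\vee}=\Lambda$ and
$\ind\Lambda^{\vee}=-\ind\Lambda$. For normalized $\Lambda$, let
$\iota\Lambda$ be the normalized monomial multiple of $\Lambda^{\vee}$. Then
$\iota$ is an involution. It is a piecewise isomorphism, because taking
orthogonal complements is a morphism of Grassmannians and the monomial is a
constructible function of $\Lambda$.

\begin{lem}\label{dual}
(i) If $M$ and $N$ are normalized lattices on disjoint sets of branches, then
$\ext^1(\iota M,\iota N)=\ext^1(N,M)$.

(ii) If $\Lambda$ is a normalized lattice on $\gamma$ and $|\gamma|\le2$, then
there are integers $c_b$ such that
$$\ind(\iota\Lambda)^{\delta}-\ind\Lambda^{\delta}=\sum_{b\in\delta}c_b
\qquad\mbox{for all }\delta\subset\gamma .$$
\end{lem}

\begin{proof}
Multiplication by a monomial does not change the isomorphism class of a
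lattice, and it changes $\ind\Lambda^{\delta}$ by an additive function of
$\delta$. So we may replace $\iota$ by $\vee$ in both statements.

(i) The module $KN/N$ is the continuous dual of $N^{\vee}$. By~(\ref{exthom}),
$\Ext^1(M,N)$ is therefore dual to the finite length module
$M\otimes_{\oO_p}N^{\vee}$. So $\Ext^1(M^{\vee},N^{\vee})$ and $\Ext^1(N,M)$
are both dual to $M^{\vee}\otimes N$.

(ii) Only the case $\gamma=\{b,b'\}$ needs proof. The lattice
$(\Lambda^{\vee})^{b}$ is the dual of the projection of $\Lambda$ to $K_b$, and
this projection has index $\ind\Lambda-\ind\Lambda^{b'}$. Thus we must take
$$c_b=\ind\Lambda^{b'}-\ind\Lambda-\ind\Lambda^{b},$$
and similarly for $c_{b'}$. Then
$c_b+c_{b'}=-2\ind\Lambda=\ind\Lambda^{\vee}-\ind\Lambda$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{main} (ii)}
As in Section~\ref{subsec:proof}, it suffices to cross one wall. We use
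the notation of Proposition~\ref{wall} with $A=I$. Let $N_j$ be the function
$N_q$ on $X_{B_j}$ for $q=q_0|_{B_j}$. For
$(\Lambda_1,\Lambda_2)\in Y=X_{B_1}\times X_{B_2}$ put
$$a=\sum_p\ext^1(\Lambda_{2,p},\Lambda_{1,p}),\qquad
b=\sum_p\ext^1(\Lambda_{1,p},\Lambda_{2,p}).$$
Multiply~(\ref{wcf}) by
$$(\LL-1)^{n-1}=(\LL-1)\,(\LL-1)^{|B_1|-1}(\LL-1)^{|B_2|-1}.$$
Applying~(\ref{locglob}), and Lemma~\ref{model} to both factors of
$M_1\times M_2$, we get
\begin{align}\label{jump}
(\LL-1)^{n-1}\bigl([\oJ_{q_+}(C)]-[\oJ_{q_-}(C)]\bigr)
=[\Pic^0(\widetilde{C})]\int_YN_1N_2\,(\LL^a-\LL^b).
\end{align}

Let $\Sigma$ be the set of points of $C_{B_1}\cap C_{B_2}$ at which $C$ has
embedding dimension greater than three. Define a piecewise involution $\sigma$
of $Y$ by applying $\iota$ to $\Lambda_{1,p}$ and $\Lambda_{2,p}$ for all
$p\in\Sigma$, and leaving the other lattices unchanged.

By Lemma~\ref{dual}~(i) at the points of $\Sigma$, and by Lemma~\ref{sym} at
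the other points of $C_{B_1}\cap C_{B_2}$, we have $a\circ\sigma=b$.

A point of $\Sigma$ has at most three branches and lies on both subcurves. So
each subcurve has at most two branches there. By Lemma~\ref{dual}~(ii), $\sigma$
changes $f_{\Lambda_j}$ by an additive integer valued function. This only
translates the set of solutions of~(\ref{dcond}), so $N_j\circ\sigma=N_j$.

It follows that $\int_YN_1N_2\LL^a=\int_YN_1N_2\LL^b$, and~(\ref{jump})
vanishes. The last assertion of (ii) holds because the Hodge-Deligne polynomial
is a ring homomorphism to the domain $\ZZ[u,v]$ which sends $\LL-1$ to
$uv-1\neq0$, and it determines the dimension and the Euler characteristic. \qed

\subsection{A volume formula}
For $\Lambda\in X_I$, consider the polytope
$$P(\Lambda)=\{x\in\RR^I: x(I)=f_{\Lambda}(I),\
x(B)\ge f_{\Lambda}(B)\mbox{ for all }B\subset I\}.$$
Let $\vol$ be the $(n-1)$-dimensional volume for which
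$\{d\in\ZZ^I:d(I)=0\}$ has covolume one.

\begin{cor}\label{volume}
Under the hypothesis of Theorem~\ref{main}~(ii), we have in
$\KV\otimes\mathbb{Q}$
$$(\LL-1)^{n-1}[\oJ_q(C)]=[\Pic^0(\widetilde{C})]
\int_{\Lambda\in X_I}\vol P(\Lambda).$$
\end{cor}

\begin{proof}
For general $q$, the number $N_q(\Lambda)$ is the cardinality of
$P(\Lambda)\cap(q+\ZZ^I)$. Its average over the torus of polarizations modulo
$\ZZ^I$ is $\vol P(\Lambda)$. Only finitely many polytopes occur, so we can
average~(\ref{count}) over this torus. The left hand side is constant.
\end{proof}

For spectral curves, which are planar, this is a motivic form of the relation
between stable points of Hitchin fibers and weighted orbital integrals found by
Chaudouard and Laumon~\cite{CL}.

\section{Wall-crossing formula for stable pairs}\label{sec:pairs}
In this section $C$ is a space curve. We work in the ring
$\overline{K}=\KV/(\LL-1)$, and we redefine
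$Z_{C_A}(t)=\sum_m[P_m(C_A)]t^m$. The connected series is given
by~(\ref{conn}) as before. Theorem~\ref{main2} follows from the next statement
by applying $\etop$.

\begin{thm}\label{pairs}
For any general $q$ we have
$$Z^{\circ}_C(t)-[\oJ_q(C)]\,\frac{t}{(1-t)^2}\ \in\ \overline{K}[t,t^{-1}].$$
\end{thm}

\begin{proof}
For $\emptyset\neq B\subset I$ put $J_B=[\oJ_q(C_B)]$. By
Theorem~\ref{main}~(i) it does not depend on the general polarization $q$ on
$B$. Fix positive real numbers $w_i$, $i\in I$, which are linearly independent
over $\mathbb{Q}$. For $\lambda>0$, $A\subset I$ and $m\in\ZZ$, consider the
polarization on $A\sqcup\{\ast\}$ given by
$$q_i=\lambda w_i\quad(i\in A),\qquad q_{\ast}=m-\lambda w(A).$$
It is general unless $\lambda=k/w(B)$ for some $\emptyset\neq B\subset A$ and
some integer $k>0$. We call the numbers $k/w(B)$ \textit{walls}. They form a
discrete set, and each wall determines $(B,k)$. Away from the walls, let
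$M_{\lambda}(A,m)$ be the moduli space of stable objects, and put
$$\Phi_{\lambda}=\sum_{A,m}[M_{\lambda}(A,m)]\,t^mx^A,\qquad
x^A=\prod_{i\in A}x_i,$$
where the $x_i$ are commuting variables with $x_i^2=0$. The term with
$A=\emptyset$ is $1$.

\begin{step}
$\Phi_{\lambda}$ is a Laurent polynomial in $t$. For fixed $(A,m)$ and
$\lambda\gg0$, we have $M_{\lambda}(A,m)=P_m(C_A)$.
\end{step}

Let $c$ be the minimum of $\chi(\oO_{C_B})$ over all $B\subset I$, including
$B=\emptyset$. Take $A\neq\emptyset$ and a stable object $(\CC,F,s)$. The
subobject $F$ gives $m<\lambda w(A)$. Let $B$ be the set of components on which
$s$ is generically non-zero. The image of $s$ is $\oO_{C_B}$, and it has finite
colength in $F^B$. So $\chi(F^B)\ge c$. If $B\neq A$, the subobject
$(\CC,F^B,s)$ gives
$$m-c\ \ge\ \chi(F/F^B)\ >\ \lambda w(A\setminus B).$$
Hence $c\le m<\lambda w(A)$ in all cases, and $B=A$ when $\lambda\gg0$.

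Conversely, suppose that $s$ has finite cokernel. The proper non-zero saturated
subobjects are then the sheaves $F^B$ with $B\neq\emptyset$. Since $F/F^B$
contains $\oO_{C_{A\setminus B}}$ with finite colength, we have
$\chi(F^B)\le m-c$. So the object is stable for $\lambda\gg0$.

\begin{step}
Let $\lambda=k/w(B)$ be a wall with $\lambda\min_iw_i>h^0(\omega_C)$. Then for
$0<\varepsilon\ll1$,
\begin{align}\label{onewall}
\Phi_{\lambda+\varepsilon}=\Phi_{\lambda-\varepsilon}\cdot(1+kJ_B\,t^kx^B).
\end{align}
\end{step}

The space $M_{\lambda}(A,m)$ can change only if $B\subset A$. In that case we
apply Proposition~\ref{wall} with $B_1=B$. The space $M_1$ is a fine
compactified Jacobian of $C_B$, and it parametrizes sheaves $G$ with
$\chi(G)=k$. The space $M_2$ is $M_{\lambda\pm\varepsilon}(A\setminus B,m-k)$.
Write its objects as $E=(\CC,F,s)$.

We claim that $H^1(G)=0$. Otherwise Serre duality gives a non-zero map
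$G\to\omega_C$. Its image $G''$ is a pure quotient of $G$, so stability gives
$\chi(G'')\ge\lambda\min_iw_i$. On the other hand
$\chi(G'')\le h^0(\omega_C)$, which is a contradiction.

An extension with subobject $E$ and quotient $G$ is the same as an extension of
the underlying sheaves. So
$$\ext^1_{\aA}(G,E)=\ext^1_C(G,F).$$
An extension with subobject $G$ and quotient $E$ is an extension of sheaves
together with a lift of $s$. As $\Hom(F,G)=0$, there is an exact sequence
$$0\to H^0(G)\to\Ext^1_{\aA}(E,G)\to\Ext^1_C(F,G)\to H^1(G)=0 .$$
The types of $F$ and $G$ are disjoint. So~(\ref{locglob}) and Lemma~\ref{sym}
give
$$\ext^1_{\aA}(E,G)-\ext^1_{\aA}(G,E)=h^0(G)=k .$$
Since $[\PP^{a-1}]=a$ in $\overline{K}$, the right hand side of~(\ref{wcf}) is
$kJ_B[M_2]$. This proves~(\ref{onewall}).

\begin{step}
Conclusion of the proof.
\end{step}

Fix $\lambda_0$ which is not a wall and satisfies
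$\lambda_0\min_iw_i>h^0(\omega_C)$. Crossing all the larger walls, we obtain
$$1+\sum_{A\neq\emptyset}Z_{C_A}(t)\,x^A
=\Phi_{\lambda_0}\cdot\prod_{B\neq\emptyset}
\Bigl(1+J_B\,x^B\sum_{k>\lambda_0w(B)}kt^k\Bigr).$$
By~(\ref{conn}), the left hand side is
$\prod_{B}(1+Z^{\circ}_{C_B}(t)x^B)$. In the same way we can write
$\Phi_{\lambda_0}=\prod_B(1+L_B(t)x^B)$, and by Step~1 each $L_B(t)$ is a
Laurent polynomial. Such factorizations are unique, and $(x^B)^2=0$. Therefore
$$Z^{\circ}_C(t)=L_I(t)+J_I\sum_{k>\lambda_0w(I)}kt^k .$$
The last sum differs from $t/(1-t)^2$ by a polynomial.
\end{proof}

\section{Counterexamples in embedding dimension four}\label{sec:ex}

\subsection{Proof of Theorem~\ref{main} (iii)}
Let $C$ be the union of $n\ge2$ concurrent lines spanning $\PP^n$. At the
singular point we have $\oO_p=\CC+\mathfrak{n}$, where $\mathfrak{n}$ is the
radical of $\tO=\prod_i\CC[\![t_i]\!]$. A normalized lattice is the preimage of
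a subspace $V\subset\tO/\mathfrak{n}=\CC^n$ on which all the coordinate
functionals $v_i\in V^{\ast}$ are non-zero. For this lattice,
$$f_{\Lambda}(B)=\dim(V\cap\CC^B)-|B| .$$
Put $y=q-d+(1,\dots,1)$. Then~(\ref{dcond}) says that $y(I)=\dim V$ and
$y(B)>\dim(V\cap\CC^B)$. Passing to complements, the inequalities become
\begin{align}\label{rank}
y(B)<\dim\langle v_i:i\in B\rangle\qquad(\emptyset\neq B\subsetneq I).
\end{align}
The two forms together give $0<y_i<1$. So $y$ must be the vector of fractional
parts of $q$, and this determines $d$ and $r=\dim V$. By~(\ref{count}),
$(\LL-1)^{n-1}[\oJ_q(C)]$ is the class of the open subset of the Grassmannian
$\mathrm{Gr}(r,n)$ defined by~(\ref{rank}). This is the usual stability
condition for the torus action on the Grassmannian (cf.~\cite{GM}). A general
$V$ satisfies it, so
\begin{align}\label{dimension}
\dim\oJ_q(C)=r(n-r)-(n-1)=(r-1)(n-r-1).
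\end{align}

Now let $n=4$, and take the general polarizations
\begin{align}\label{twoq}
q=\Bigl(\frac14,\frac14,\frac14,\frac14\Bigr),\qquad
q'=\Bigl(\frac9{10},\frac{11}{30},\frac{11}{30},\frac{11}{30}\Bigr).
\end{align}
For $q$ we have $r=1$, and the open subset is a torus of class $(\LL-1)^3$.

For $q'$ we have $r=2$. Condition~(\ref{rank}) says that $v_1$ is independent
of each of $v_2,v_3,v_4$, and that these three vectors span $V^{\ast}$. So we
can write
$$v_3=c_3(av_1+v_2),\qquad v_4=c_4(bv_1+v_2),$$
with $c_3,c_4\in\CC^{\ast}$ and $(a,b)\neq(0,0)$. The open subset has class
$(\LL-1)^3(\LL+1)$.

Thus $\oJ_q(C)$ has the Hodge-Deligne polynomial of a point, while
$\oJ_{q'}(C)$ has that of $\PP^1$. \qed

\subsection{Gorenstein curves}
\begin{exam}\label{gor}
Let $C$ be the union of $n\ge3$ general lines through a point of $\PP^{n-1}$.
Its singularity is the elliptic $n$-fold point, which is Gorenstein of
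embedding dimension $n-1$ (see~\cite{Sm}). In suitable coordinates,
$$\oO_p=\CC+\Bigl\{\sum_ia_it_i:\sum_ia_i=0\Bigr\}+\mathfrak{n}^2 .$$
A normalized lattice $\Lambda$ contains a unit $u$ of $\tO$. Hence it contains
$u\oO_p\cap\mathfrak{n}$, which has codimension one in $\mathfrak{n}$. Two
units which are not proportional modulo $\mathfrak{n}$ give different subspaces
of $\mathfrak{n}$. So either $\Lambda\supset\mathfrak{n}$ or $\Lambda=u\oO_p$.

The lattices of the first kind are those of the previous subsection. The
lattices of the second kind form the variety
$\tO^{\ast}/\oO_p^{\ast}$, of class $(\LL-1)^{n-1}\LL$. For them,
(\ref{dcond}) says that $y(I)=0$ and $y(B)>-1$ for all $B$.

For $n=5$, formula~(\ref{dimension}) shows that $\dim\oJ_q(C)\le1$ when $r=1$,
and $\dim\oJ_q(C)=2$ when $r=2$. So independence of the polarization fails for
a Gorenstein curve of embedding dimension four.

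For $n=4$ the curve is a space curve, and we obtain a check of
Theorem~\ref{main}~(i). For the polarizations~(\ref{twoq}), the number of
stable multidegrees of line bundles is $4$ and $3$ respectively. The other
sheaves make up the difference, since after inverting $\LL-1$ the two classes
are $4\LL+1$ and $3\LL+(\LL+1)$.
\end{exam}

\section{Some technical lemmas}\label{sec:tech}

\subsection{Proof of Lemma~\ref{moduli}}
In a flat family of sheaves on $C$ the generic ranks on the components are
locally constant, because they are determined by the Euler characteristics of
twists by line bundles.

An object $(V,F,s)$ with $\theta_q=0$ fails to be stable exactly when it has a
non-zero proper quotient $(V'',F'')$ with $F''$ pure and $\theta_q\le0$. Here
either $V''=V$, or $V''=0$ and $s$ maps to zero in $F''$. Consider a family
over a base of finite type. By Grothendieck's lemma~\cite[Lemma~1.7.9]{HL}, the
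pure quotients $F''$ with $\chi(F'')$ bounded above have only finitely many
Hilbert polynomials. A quotient which is not pure can be replaced by its pure
quotient, which has smaller $\chi$. So the non-stable locus is the image of a
closed subset of finitely many relative Quot schemes, and it is closed.

Let $q$ be general. If $\ast\notin A$, we may replace $q$ by a rational point
of its chamber. The existence of $M_q$ and of its universal sheaf is then the
result of Esteves~\cite{Est} recalled in the Introduction. The case
$A=\{\ast\}$ is trivial.

In the remaining case we fix $V=\CC$. The pairs $(F,s)$ form an algebraic stack
which is of finite type over the stack of coherent sheaves on $C$. For a stable
pair, $\chi(F)=q(A)$ and every non-zero subsheaf of type $B$ has $\chi<q(B)$.
Pure sheaves with a fixed Hilbert polynomial and bounded maximal slope form a
bounded family~\cite[Theorem~3.3.7]{HL}. So the stable pairs form an open
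substack of finite type. An automorphism of a stable pair is a scalar which
acts trivially on $V$, so it is the identity. Hence this substack is an
algebraic space, and it carries the tautological family. \qed

\subsection{Proof of Lemma~\ref{family}}
By noetherian induction, it suffices to find a dense open subset with the
required property in any irreducible locally closed subset $S$ of
$M_1\times M_2$. We may assume that $S$ is an affine variety.

At most one of $E_1$, $E_2$ has $V\neq0$. So each of the two extension groups
has one of the forms
$$\Ext^1_C(F,G),\qquad \Hom_{D(C)}([\oO_C\stackrel{s}{\to}F],G),$$
where $\oO_C$ is placed in degree zero and $F$, $G$ vary in flat families over
$S$. After shrinking $S$, the corresponding relative $\Ext$ modules are free
and commute with base change (see~\cite{La}; the second case reduces to the
first and to $H^{\ast}(G)$ by the long exact sequence).

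Choose a basis of the module with fibers $\Ext^1(E_2,E_1)$. It gives a flat
family of non-split extensions over $S\times(\CC^a\setminus\{0\})$, whose
members are $q_+$-stable by the proof of Proposition~\ref{wall}. The
classifying morphism to $M_{q_+}$ is invariant under scaling, so it descends to
$S\times\PP^{a-1}$. The same argument applies to $M_{q_-}$. \qed

\end{document}
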